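\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{A Beardwood--Halton--Hammersley theorem\\ for the random insertion heuristic}
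\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random insertion heuristic builds a travelling salesman tour one point at a time, placing each new point in the edge where it adds least length. Take $n$ independent points whose density $f$ is bounded above and below on a convex body in $\R^d$, $d\ge2$. We prove that the length of the tour, divided by $n^{1-1/d}$, converges almost surely to $\beta_d\int f^{1-1/d}$, where $\beta_d$ depends only on the dimension. The ratio to the optimal length therefore has a deterministic limit which does not depend on~$f$. We also show that the longest edge has length $n^{-1/d+o(1)}$. The proof treats the tour as a system of edges which split in competition with each other. It combines estimates along lines of descent, a bound on the speed at which information travels, and a regeneration construction which makes the tour forget its past on small scales.
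\end{abstract}

\section{The random insertion tour}

\subsection{Main results}

Let $d\ge2$, and let $X_1,X_2,\dots$ be independent, identically distributed points of $\R^d$. Begin with the degenerate tour from $X_1$ to itself. Given a closed tour through $X_1,\dots,X_n$, find the edge $\{a,b\}$ that minimizes
\[ |X_{n+1}-a|+|X_{n+1}-b|-|a-b|, \]
and replace it by $\{a,X_{n+1}\}$ and $\{X_{n+1},b\}$. Since the points are exchangeable, this is the \emph{random insertion} heuristic for the travelling salesman problem, which goes back to Karg \& Thompson~\cite{kt}. It is also the greedy rule for maintaining a tour as points arrive on-line. Write $L_n$ for the length of the tour through $X_1,\dots,X_n$, and $M_n$ for the length of its longest edge.

We assume throughout that $X_1$ takes values in a compact convex set $K$ with non-empty interior, and has a density $f$ that is bounded away from $0$ and $\infty$ on~$K$. For the length $L_n^*$ of the \emph{shortest} tour through the same points, there is the following classical result~\cite{bhh}.

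\begin{proposition}[Beardwood, Halton \& Hammersley, 1959]\label{prop:bhh}
There is a constant $\beta_d^*\in(0,\infty)$ such that $n^{1/d-1}L_n^*\to\beta_d^*\int_K f^{1-1/d}$, a.s.
\end{proposition}

Our main result is that the heuristic obeys a law of the same form.

\begin{theorem}\label{thm:main}
There is a constant $\beta_d\in(0,\infty)$, depending only on $d$, such that
\[ \lim_{n\to\infty}\frac{L_n}{n^{1-1/d}}=\beta_d\int_K f(x)^{1-1/d}\ud x,\quad\text{a.s.\ and in }L^q\text{ for every }q<\infty. \]
\end{theorem}

\begin{remark}\label{rem:order}
The order of magnitude is elementary. Inserting $X_i$ costs at most twice the distance $r_i$ to its nearest predecessor. The points with $r_i\ge r$ are $r$-separated, so there are $O(r^{-d})$ of them. Hence $L_n\le Cn^{1-1/d}$ deterministically (cf.~\cite{steele89}). What is at issue is convergence, and this can fail for a natural heuristic: the normalized mean length of the space-filling curve tour oscillates~\cite{pb}.
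\end{remark}

An insertion can lengthen an edge, and a long edge can be shielded from new points by its neighbours. Our second result, which is needed for the first, says that long edges nevertheless do not persist.

\begin{theorem}\label{thm:edge}
Almost surely, $M_n=n^{-1/d+o(1)}$ as $n\to\infty$.
\end{theorem}

Theorem~\ref{thm:main} and a short local argument give the asymptotic performance of the heuristic.

\begin{corollary}\label{cor:ratio}
Almost surely, $L_n/L_n^*\to\beta_d/\beta_d^*$, and this limit exceeds~$1$.
\end{corollary}

\subsection{Background and related models}

Rosenkrantz, Stearns \& Lewis~\cite{rsl} proved that insertion in any order gives a tour within a factor $O(\log n)$ of the optimum. In the plane the ratio is unbounded for bad orders~\cite{azar,bkp}, and Azar~\cite{azar} found point sets on which it is unbounded for the random order. On uniform random points the normalized lengths of insertion tours have been studied by simulation~\cite{bentley,jm,oh}, but we know of no earlier proof that any of them converges. Frieze \& Pegden~\cite{fp} showed, assuming $\mathrm P\ne\mathrm{NP}$, that a class of heuristics including nearest and farthest insertion is not asymptotically optimal. The strict inequality in Corollary~\ref{cor:ratio} uses their idea of counting copies of a badly handled local configuration.

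Laws of large numbers in this area usually come from subadditivity~\cite{steele81,yukich}, as for the greedy matching of Avis, Davis \& Steele~\cite{ads}, or from stabilization~\cite{py}. Stabilization applies to the closest relative of our model, the on-line nearest-neighbour graph, in which $X_i$ is joined to its nearest predecessor; its law of large numbers is due to Wade~\cite{wade}. There the cost of a point is determined by the nearby earlier \emph{points}. Here it is determined by the nearby \emph{edges}, which depend on earlier and longer edges, and so on back to the start. Either method would first require a proof that this dependence is lost, and that is the main task below.

\subsection{Notation}

An \emph{edge} is an unordered pair $e=\{a,b\}$ of possibly equal points. We identify it with the segment $[a,b]$, and write $|e|=|a-b|$. A \emph{configuration} $T$ is a finite non-empty multiset of edges, whose endpoints are its \emph{vertices}. Set
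\[ c(x;e):=|x-a|+|x-b|-|a-b|,\qquad c(x;T):=\min_{e\in T}c(x;e). \]
\emph{Inserting} $x$, at \emph{cost} $c(x;T)$, replaces a minimizing edge $\{a,b\}$ by its \emph{children} $\{a,x\}$ and $\{x,b\}$. For $e\ne e'$ the function $c(\cdot;e)-c(\cdot;e')$ is analytic off the endpoints and fails to be differentiable at one of them, so its zero set is null. Thus ties a.s.\ occur only between copies of one edge, and we ignore them. An edge counts as its own descendant. An \emph{antichain} is a set of edges, perhaps alive at different times, none of which descends from another.

Call $(K,f)$ \emph{$H$-regular} if $K$ is compact and convex, $\diam K\le H$, $K$ contains a ball of radius $1/H$, and $1/H\le f\le H$ on $K$. Here $f$ need not have integral~$1$. By convexity, $\vol(K\cap B(x,r))\ge r^d/C$ for $x\in K$ and $r\le H$, where $B(x,r)$ is the closed ball. Let $\cP$ be a Poisson process on $K\times(0,\infty)$ with intensity $f(x)\ud x\ud t$. Inserting its points into $T_0$ in order of time gives the \emph{evolution} $(T_t)_{t\ge0}$.

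Constants $C$ may change from line to line. Unless otherwise stated they depend only on $d$, $H$, and the exponents in use. Events indexed by $s$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(s^{-q})$ for every $q$, uniformly over $H$-regular pairs.

\subsection{Outline of the proofs and further remarks}

\paragraph{Outline.} The length of the tour is the sum of the insertion costs, so we must show that the rescaled cost $t^{1/d}c(x;T_t)$ at a typical location forgets the past.
\begin{itemize}
\item Section~\ref{sec:lineage} shows that the total cost along a line of descent is small. Hence descendants stay near their ancestors, and a disagreement between two evolutions travels only a short distance, provided one of them has short edges.
\item Section~\ref{sec:longest} proves that edges are short. Only a few long edges ever visit a given place, while the presence of a very long edge causes long edges to be split there at a high rate.
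\item Section~\ref{sec:tame} shows that the configuration seen from a typical location is usually well behaved, or \emph{tame}.
\item Section~\ref{sec:regen} shows that, from any tame configuration, a bounded number of suitably placed points erase the past near that location, with high probability for all time.
\item Section~\ref{sec:proofs} repeats this over many scales to obtain convergence of the mean. Conditioning on an intermediate time then gives almost sure convergence.
\end{itemize}

\paragraph{What is not proved.} The argument gives neither the value of $\beta_d$ nor a useful rate of convergence. It uses the lower bound on $f$, which Proposition~\ref{prop:bhh} does not need. It also uses the random order, so it does not cover nearest or farthest insertion.

\section{Costs, chains, and lineages}\label{sec:lineage}

We start with some elementary geometry.

\begin{lemma}\label{lem:geo}
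Let $e=\{a,b\}$.
\begin{enumerate}[label=(\roman*)]
\item The function $c(\cdot;e)$ is $2$-Lipschitz and vanishes on $e$. If $\gamma=c(x;e)$, then $a$ and $b$ lie within $|e|+\gamma$ of $x$, and $4\dist(x,e)^2\le\gamma(\gamma+2|e|)$.
\item If $e'$ is a child of $e$ created at cost $\gamma$, then $c(y;e)\le c(y;e')+\gamma$ for all $y$.
\item The set of $x$ with $c(x;e)\le\gamma$ that lie within $\theta$ of $a$ or $b$ has volume at most $C\theta^{(d+1)/2}\gamma^{(d-1)/2}$.
\item If $z\in e$ is at distance at least $\ell/3$ from $a$ and $b$, and $|x-z|\le h$, then $c(x;e)\le3h^2/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last claim in (i) follows from $(|x-a|+|x-b|)^2\ge|e|^2+4\dist(x,e)^2$. The rest of (i), and (ii), follow from the triangle inequality. Let $\omega$ be a unit vector with $b-a=|e|\omega$. If $c(x;e)\le\gamma$, then $|x-a|-\langle x-a,\omega\rangle\le\gamma$. If also $|x-a|\le\theta$, then $x$ lies in a cylinder of length $2\theta$ and radius $\sqrt{2\theta\gamma}$, which gives (iii). For (iv), add the inequality $|x-a|\le|z-a|+\langle x-z,\omega\rangle+h^2/(2|z-a|)$ to its counterpart for~$b$.
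\end{proof}

Let $\eps_0:=1/(36d^3)$, fix $\eps\in(0,\eps_0]$, and define
\[ A(t):=t^\eps-1,\qquad G(t):=2t^{(2d+4)\eps-1/d},\qquad \Delta(t):=t^{(d+2)(2d+5)\eps-1/d}. \]
Note that $\Delta(t)\le t^{-3/(4d)}$ for $t\ge1$. A \emph{chain} is a sequence $(y_1,t_1),\dots,(y_m,t_m)$ of points of $\cP$ with increasing times. Let $\cR_s$ be the event that, for every $t\ge s$:
\begin{enumerate}[label=(R\arabic*)]
\item for every $x\in K$, the set $B(x,\frac12t^{\eps-1/d})\times(t/2,t)$ contains a point of $\cP$;
\item for $\alpha\in\{2\eps,(2d+5)\eps\}$, every chain with $t_1\ge t$ satisfies
\[ \sum_{i=1}^m t_i^{\alpha-1/d}-\sum_{i=2}^m|y_i-y_{i-1}|\le t^{(d+2)\alpha-1/d}. \]
\end{enumerate}

\begin{lemma}\label{lem:R}
The event $\cR_s$ holds w.o.p.
\end{lemma}
\begin{proof}
The sets in (R1) have mean measure at least $t^{d\eps}/C$, so (R1) follows by a union bound over nets in space and in $\log t$. For (R2), consider chains with times in $[2^k,2^{k+1})$, and put $r=2^{k(\alpha-1/d)}$. By the Mecke formula~\cite[Thm.~4.4]{lp}, the expected sum over these chains of $\exp(m-r^{-1}\sum|y_i-y_{i-1}|)$ is at most
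\[ \sum_{m\ge1}\frac{C2^k(C2^kr^d)^{m-1}}{m!}\le C2^k\exp(C2^{k\alpha d}). \]
By Markov's inequality, outside an event of probability $C2^k\exp(-2^{k\alpha d})$ they all satisfy $mr-\sum|y_i-y_{i-1}|\le C2^{k\alpha d}r$. Cut a general chain at the times $2^k$, and drop the distances between consecutive pieces. Summing over $k$ with $2^{k+1}>t$ gives the bound $Ct^{(d+1)\alpha-1/d}$, which suffices for large~$s$.
\end{proof}

Call the insertion of $x$ at time $t$ \emph{cheap} if $(x,t)\in\cP$ and its cost is at most $t^{\eps-1/d}$. On $\cR_s$, all insertions in $(T_t)$ after time $s$ are cheap, by (R1). The next two lemmas are deterministic, and will also be applied to other evolutions.

A \emph{lineage} is a sequence $e_0,\dots,e_m$ in which each edge is a child of the previous one. At step $i$ one of the two ends is replaced by the inserted point. Let $u_i$ be the distance moved by that end, $\gamma_i$ the cost, and $\Gamma:=\sum_i\gamma_i$. By the definition of the cost and Lemma~\ref{lem:geo}(ii),
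\begin{equation}\label{eq:lineage}
|e_m|=|e_0|+\Gamma-\sum_iu_i,\qquad\text{and}\qquad c(y;e_0)\le c(y;e_m)+\Gamma\ \text{ for all }y.
\end{equation}

\begin{lemma}\label{lem:lineage}
Suppose that $\cR_s$ holds, with $s$ large, and that a lineage is produced by cheap insertions at times at least $t\ge s$. Summing over the steps that move a given end, we have
\begin{equation}\label{eq:one-end}
\sum(t^\eps\gamma_i-u_i)\le G(t)/2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:Gamma}
\Gamma\le\frac{|e_0|+G(t)}{A(t)},\qquad\text{and}\qquad|e_m|\le|e_0|+G(t).
\end{equation}
\end{lemma}
\begin{proof}
The points that successively replace one end form a chain, and $t^\eps\gamma_i\le t_i^{2\eps-1/d}$. So (R2) with $\alpha=2\eps$ gives~\eqref{eq:one-end}. Adding the bounds for the two ends and using~\eqref{eq:lineage}, we get $0\le A(t)\Gamma\le|e_0|-|e_m|+G(t)$.
\end{proof}

Next we compare two evolutions $(T_t)_{t\ge s}$ and $(T'_t)_{t\ge s}$, each with finitely many insertions in bounded time. At time $s$, some edges common to both are declared \emph{shared}, and all others \emph{private}. If a point is inserted into the same shared edge in both evolutions, the children are shared. In any other case, a shared edge that receives a point is \emph{released}: its children, and its copy in the other evolution, are private. Children of private edges are private. Among copies of one edge, both evolutions use the same shared copy if there is one.

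\begin{lemma}\label{lem:spread}
Suppose that $\cR_s$ holds, with $s$ large, and that:
\begin{enumerate}[label=(\alph*)]
\item every insertion into a descendant of an initially shared edge is cheap, and edges that are shared just before time $t$ have length at most $G(t)$;
\item the set $S\subset\R^d$ contains all points inserted in only one evolution, and all $y$ such that $c(y;g)\le s^{\eps-1/d}$ for some descendant $g$ of an initially private edge.
\end{enumerate}
If $t\ge s$, $\dist(y,S)>2\Delta(s)$, and both $c(y;T_t)$ and $c(y;T'_t)$ are at most $t^{\eps-1/d}$, then $c(y;T_t)=c(y;T'_t)$.
\end{lemma}
\begin{proof}
Otherwise $c(y;g)\le t^{\eps-1/d}$ for an edge $g$ that is private at time $t$. Since $y\notin S$, this edge descends from an edge $e_0$ released by a point $(y_1,t_1)\in\cP$ with $t_1\le t$. By (a), \eqref{eq:lineage} and~\eqref{eq:Gamma}, we have $c(y;e_0)\le3G(t_1)$, while $c(y_1;e_0)$ and $|e_0|$ are at most $G(t_1)$. Hence $|y-y_1|\le6G(t_1)$.

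If $y_1\notin S$, it was inserted in both evolutions. Had both used shared edges, they would have used the same one. So one of them used a private edge, at cost at most $c(y_1;e_0)\le t_1^{\eps-1/d}$, and we can repeat the argument. We obtain points $(y_i,t_i)\in\cP$ with $t_1>\dots>t_k\ge s$, $y_k\in S$, and
\[ |y_{i-1}-y_i|\le6G(t_i)\le\tfrac12t_i^{\alpha-1/d},\qquad\alpha=(2d+5)\eps . \]
Read backwards they form a chain, so (R2) gives $\sum_{i=2}^k|y_{i-1}-y_i|\le\Delta(s)$. Thus $\dist(y,S)\le6G(s)+\Delta(s)\le2\Delta(s)$, a contradiction.
\end{proof}

\section{The longest edge}\label{sec:longest}

This section proves the following bound. We allow the initial edge to protrude from $K$, since this happens in Section~\ref{sec:regen}.

\begin{proposition}\label{prop:short}
Let $(K,f)$ be $H$-regular, and let $T_0$ be a single edge contained in the $H$-neighbourhood of $K$. Put $K'=K$ if $T_0\subset K$, and $K'=\{x:B(x,1/H)\subset K\}$ otherwise. For each $\eta>0$, w.o.p.\ as $s\to\infty$, uniformly in $T_0$: for all $t\ge s$, every edge of $T_t$ that meets $K'$ has length at most $t^{\eta-1/d}$.
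\end{proposition}

It suffices to treat $t\in[2n,4n]$, w.o.p.\ as $n\to\infty$. Put
\[ \delta:=n^{-1/d},\qquad\Lambda:=n^{(2d+5)\eps},\qquad s(\theta):=(\Lambda/\theta)^d, \]
where $\eps$ is so small that $15d(2d+5)\eps<\eta$. All edges have length at most $3H$. We work on the event that $\cR_{n^\eps}$ holds and that, for all $\theta\in[\delta,3H]$,
\begin{equation}\label{eq:count}
\text{every ball of radius $\Lambda\theta$ receives at most $C\Lambda^{2d}$ points by time $s(\theta)$.}
\end{equation}
This event holds w.o.p., by Lemma~\ref{lem:R} and Poisson tail bounds. We take $n$ large.

The first step is to show that the long descendants of an edge form a nearly straight strand.

\begin{lemma}\label{lem:strand}
Let $\theta\in[\delta,3H]$ with $s=s(\theta)\le4n$, and let $e\in T_s$. An antichain of descendants of $e$, all of length at least $\theta$ and meeting one ball of radius $\theta$, has at most $C$ members.
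\end{lemma}
\begin{proof}
We have $s\ge n^\eps$, so $A:=A(s)\ge n^{\eps^2}-1$, and $G:=G(s)=o(\theta)$. Orient $e$, and let $(a,b)$ have children $(a,x)$ and $(x,b)$. Write $\omega(g)$ for the direction of an edge $g$. For a unit vector $v$, the quantity $|g|(1-\langle\omega(g),v\rangle)$ is non-negative, and its sum over two children exceeds its value at the parent by the cost. Hence, for any lineage $g_0,\dots,g_m$,
\begin{equation}\label{eq:angle}
|g_m|\,\bigl(1-\langle\omega(g_m),\omega(g_0)\rangle\bigr)\le\Gamma .
\end{equation}

Consider the lineage from $e$ to a member of the antichain. By~\eqref{eq:Gamma}, all its edges have length at least $\theta/2$. Cut it into blocks, starting a new block when the length first falls below half that at the start of the current block. There are $O(\log n)$ blocks. Within a block the direction changes by at most $CA^{-1/2}$, by~\eqref{eq:Gamma} and~\eqref{eq:angle}. The same holds for the step between two blocks, which costs at most $s^{\eps-1/d}\le G/A$. So every edge $g$ of the lineage has $|\omega(g)-\omega|\le1/2$, where $\omega:=\omega(e)$.

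Suppose that a step of this lineage moves the head from $z$ to $z'$, at cost $\gamma$, and let $u=|z-z'|$. Applying~\eqref{eq:angle} to the parent and its other child $(z',z)$ gives $\langle z'-z,\omega\rangle\le\gamma-u/2$. By~\eqref{eq:one-end}, over any stretch of the lineage the head advances by at most $G$ in direction $\omega$. Likewise the tail retreats by at most~$G$.

Two members of the antichain descend from the children $(a,x)$ and $(x,b)$ of their last common ancestor. Their projections on $\omega$ therefore lie in $(-\infty,\langle x,\omega\rangle+G]$ and $[\langle x,\omega\rangle-G,\infty)$. Trim $G$ from both ends of every projection. The resulting intervals have disjoint interiors and length at least $\theta/4$, and all meet one interval of length $3\theta$.
\end{proof}

Let $N(\theta)$ be the largest size of an antichain of edges, born by time $4n$, that have length at least $\theta$ and meet one ball of radius~$\theta$.

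\begin{lemma}\label{lem:bunch}
For all $\theta\ge\delta$, we have $N(\theta)\le\Lambda^{2d+1}$.
\end{lemma}
\begin{proof}
Take such an antichain for the ball $B(y,\theta)$, with $\theta\le3H$, and let $s=s(\theta)$. Replace each member born after time $s$ by its ancestor in $T_s$. This gives another antichain, and by Lemma~\ref{lem:strand} reduces the size by at most a factor $C$. By~\eqref{eq:lineage} and~\eqref{eq:Gamma}, each member $e$ of the new antichain lies in $B(y,2|e|+3\theta)$.

Each insertion creates two edges, so by~\eqref{eq:count} at most $C\Lambda^{2d}$ members are shorter than $\Lambda\theta$. For $\theta'=2^i\Lambda\theta$, $i\ge0$, the members with length in $[\theta',2\theta')$ lie in $B(y,7\theta')$, so they number at most $CN(\theta')$. Thus
\[ N(\theta)\le C\Lambda^{2d}+C\log n\cdot\sup_{\theta'\ge\Lambda\theta}N(\theta'). \]
Since $N$ vanishes above $3H$ and $\Lambda$ is a positive power of $n$, a bounded number of iterations gives $N(\theta)\le\Lambda^{2d}(\log n)^C$.
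\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Divide $[n,2n]$ into $J=\lceil\log^2n\rceil$ equal intervals. Suppose that at some time in $[2n,4n]$ an edge of length at least $7\Lambda^{15d}\delta$ contains a point $y\in K'$. By~\eqref{eq:Gamma}, its ancestors after time $n$ are longer than $6\Lambda^{15d}\delta$. Their length cannot halve over each of the $J$ intervals. So there is an interval $I$ over which it goes from some $\lambda$ to at least $\lambda/2$, and by~\eqref{eq:Gamma} it stays in $[\lambda/3,2\lambda]$ throughout $I$. By~\eqref{eq:lineage} and~\eqref{eq:Gamma}, these ancestors $g$ have $c(y;g)=o(\lambda)$, and hence $\dist(y,g)=o(\lambda)$. By the definition of $K'$, each contains a segment of length $\lambda/C$ inside~$K$.

It is therefore enough to fix $I$, a power of two $\ell\ge\Lambda^{15d}\delta/C$, and a ball $B$ of radius $C\ell$ centred in $\ell\mathbb Z^d$, and to show that w.o.p.\ the following fails:
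\begin{equation}\label{eq:persist}
\text{at every time in $I$, some edge contains a segment of length $\ell$ inside $K\cap B$.}
\end{equation}
Indeed, only polynomially many choices are relevant.

Put $\theta=\Lambda^{-12}\ell\ge\delta$. Call an insertion \emph{useful} if the point is within $\delta$ of $B$ and both children have length at least $\theta$. Among the children created by $k$ useful insertions, those with no later useful insertion into a descendant form an antichain of size at least $k$. So by Lemma~\ref{lem:bunch}, the number of useful insertions up to time $4n$ is at most
\begin{equation}\label{eq:capacity}
C(\ell/\theta)^d\Lambda^{2d+1}=C\Lambda^{14d+1}.
\end{equation}

We next bound their rate from below when there is a segment as in~\eqref{eq:persist}. Let $U$ be the set of points of $K$ within $\delta$ of its middle third. Then $\vol U\ge\ell\delta^{d-1}/C$, and by Lemma~\ref{lem:geo}(iv) each $x\in U$ costs at most $\gamma:=3\delta^2/\ell\le\delta$. If inserting $x$ is not useful, then $x$ is within $\theta$ of an endpoint of an edge $e$ with $c(x;e)\le\gamma$.

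Sort these edges by length. Those with length in $[\theta',2\theta')$, where $\theta'=2^i\delta$ and $i\ge0$, lie within $4\theta'$ of the segment. By Lemma~\ref{lem:bunch} there are at most $C(1+\ell/\theta')\Lambda^{2d+1}$ of them. By Lemma~\ref{lem:geo}(i) and (iii), each accounts for volume at most $C\min(\theta,\theta')^{(d+1)/2}\gamma^{(d-1)/2}$. Both bounds hold, with $\theta'=\delta$, for edges shorter than $\delta$, by~\eqref{eq:count} and because vertices have degree at most two. The part of $U$ that is not useful thus has volume at most
\[ C\log n\cdot\Lambda^{2d+1}\ell\,(\theta\gamma)^{(d-1)/2}\le C\log n\cdot\Lambda^{7-4d}\,\ell\delta^{d-1}=o(\vol U). \]

Let $Y$ be the number of useful insertions during $I$, and $\widetilde Y$ the integral of their rate over $I$. On~\eqref{eq:persist}, we have shown that $\widetilde Y\ge n\ell\delta^{d-1}/(CJ)\ge\Lambda^{15d}/(CJ)$, which is of larger order than~\eqref{eq:capacity}. The exponential supermartingale of a counting process gives $\E\exp(\widetilde Y/2-Y)\le1$. Hence the probability that~\eqref{eq:persist} and our standing event both hold is at most $\mathrm e^{-\Lambda}$.
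\end{proof}

\section{Moment bounds and tame configurations}\label{sec:tame}

Proposition~\ref{prop:short} loses a small power of $t$, whereas regeneration needs estimates with no such loss. We obtain these on average over the location. In this section $(K,f)$ is $H$-regular, $\int f=1$, and $T_0$ is any configuration of $N_0$ edges in~$K$.

Let $r_t(x)$ be the distance from $x\in K$ to the nearest point of $\cP$ to have arrived by time $t$, or $\diam K$ if there is none. Then
\begin{equation}\label{eq:tail}
c(x;T_t)\le2r_t(x),\qquad\text{and}\qquad\Pr(r_t(x)\ge r)\le\exp(-tr^d/C).
\end{equation}

\begin{lemma}\label{lem:moment}
For $1<p<d$ and $t\ge N_0$, we have $\E\sum_{e\in T_t}|e|^p\le C(N_0+t^{1-p/d})$.
\end{lemma}
\begin{proof}
Call the expectation $\varphi(t)$. Suppose that inserting $x$ at cost $\gamma$ splits an edge of length $\ell$ into lengths $u\le v$. Then $\ell=v+u-\gamma$. If $u\ge p\gamma/(p-1)$, convexity gives $\ell^p\ge v^p+pu^{p-1}(u-\gamma)\ge v^p+u^p$. Otherwise $u\le Cr_t(x)$, and $u^p+v^p-\ell^p\le C(u^p+u\ell^{p-1})$ because $v\le\ell+u$. Thus
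\[ \varphi'(t)\le Ct^{-p/d}+C\,\E\sum_{e\in T_t}\sum_{a\in e}|e|^{p-1}Y(a),\qquad Y(a):=\int_K|x-a|\,\mathbf 1\{|x-a|\le Cr_t(x)\}\ud x, \]
where $a$ runs over the two endpoints of $e$. For fixed $a$, Minkowski's inequality and~\eqref{eq:tail} give $\|Y(a)\|_p\le Ct^{-1-1/d}$. Adding a point to $\cP$ can only reduce $Y(a)$. Insertions preserve degrees and create vertices of degree two, so the Mecke formula gives $\E\sum_e\sum_aY(a)^p\le Ct^{1-p-p/d}$ for $t\ge N_0$. By H\"older's inequality, $\psi(t):=\varphi(t)+t^{1-p/d}$ satisfies
\[ \psi'(t)\le C\psi(t)^{1-1/p}\,t^{1/p-1/d-1}. \]
Integrate this from $t=N_0$, where $\psi\le CN_0$.
\end{proof}

For the rest of this section and in the next, take $\eps=\eps_0$. The \emph{view from $(x,t)$} is obtained by applying $y\mapsto(tf(x))^{1/d}(y-x)$ to space and dividing time by $t$. It is an evolution in a convex set $K_*\ni0$, with intensity $f_*\in[H^{-2},H^2]$. Let $\|e\|$ denote the largest distance from $0$ to a point of $e$. A configuration $T$ in $K_*$ is \emph{$R$-tame} if:
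\begin{enumerate}[label=(T\arabic*)]
\item every edge with $\|e\|>R$ has $c(0;e)\ge\|e\|^{1-\eps/2}$;
\item at most $R^{d+1}$ edges have $\|e\|\le R$;
\item $c(0;T)\ge1/R$;
\item every $z\in K_*$ is within $(R\vee|z|)^\eps$ of a vertex.
\end{enumerate}

\begin{lemma}\label{lem:tame}
Let $\xi$ have density $f$ and be independent of $\cP$. If $R$ is large, $t\ge t_0(R,H)$, and $N_0\le t^{\eps/(8d)}$, then $T_t$ is $R$-tame in the view from $(\xi,t)$ with probability at least $1-CR^{-\eps/8}$.
\end{lemma}
\begin{proof}
Measure lengths in units of $t^{-1/d}$, which agree with those of the view up to a bounded factor. Then $\xi$ has density at most $C/t$. With $p=d-\eps/8$, Lemma~\ref{lem:moment} gives $\E\sum_e(1+|e|)^p\le Ct$. For each edge, we bound the volume of the set of locations $\xi$ at which it causes a violation.

Since $\|e\|\le|e|+c(0;e)$ in the view, a violation of (T1) requires $|e|\ge R/C$ and $c(\xi;e)\le C|e|^{1-\eps/2}$. By Lemma~\ref{lem:geo}(i) and (iii), the volume is at most $C|e|^{d-\eps/4}\le CR^{-\eps/8}|e|^p$. For (T3) it is at most $C(1+|e|)^{(d+1)/2}R^{-1/2}$, and $(d+1)/2\le p$. The expected number of edges in (T2) is at most $CR^d$, so Markov's inequality applies. Finally, by~\eqref{eq:tail} and a union bound over nets, (T4) fails with probability at most the sum of $CD^d\exp(-D^{d\eps}/C)$ over $D=2^jR$, $j\ge0$.
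\end{proof}

\section{Regeneration}\label{sec:regen}

Throughout this section we work in a view for which $B(0,10R)\subset K_*$ and $f_*=1$ on that ball. The configuration $T_1$ at time $1$ is given, and is $R$-tame.

\begin{proposition}\label{prop:regen}
Let $\eta>0$ and $R\ge R_0(\eta,H)$. There are $p_0\in(0,1)$ and probability laws $(\mu_t)_{t\ge2}$, depending only on $d$, $R$ and $\eta$, with the following property. The law of the Poisson process on $K_*\times(1,2]$ is a mixture $p_0\nu+(1-p_0)\nu'$, where $\nu$ and $\nu'$ may depend on $T_1$. If the points in $(1,2]$ have law $\nu$, and later points are independent and Poisson, then for every $t\ge2$ the law of $c(0;T_t)$ is within $\eta$ of $\mu_t$ in total variation.
\end{proposition}

\subsection{Forcing, and the distant edges}

Put $w:=R^{1-\eps/2}/8$ and $W:=B(0,w)$. A \emph{forcing} is a random finite sequence of points of $W$. Given a forcing, take an independent Poisson process $\cP$ on $K_*\times(0,\infty)$ with intensity $f_*$. Delete its points in $B(0,10R)\times(1,2]$, and insert the forced points instead, in order, at the order statistics of independent uniform times in $(1,2]$. Let $\nu$ be the law of the resulting points with times in $(1,2]$. If the forcing has at most $k$ points, and its law has density at most $k$ on each $W^j$, then
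\begin{equation}\label{eq:minor}
\text{the Poisson law is at least $p_0\nu$, where }p_0=\frac{\exp(-\vol B(0,10R))}{k\cdot k!}.
\end{equation}
The choices made below are from finite or compact sets, and are made measurably by taking lexicographic minima.

Call $e\in T_1$ \emph{inner} if $\|e\|\le R$, and \emph{outer} otherwise. Vertices are never removed, so (T4) gives
\begin{equation}\label{eq:crude}
c(z;T_t)\le2(R\vee|z|)^\eps,\quad\text{for all }z\in K_*\text{ and }t\ge1.
\end{equation}

\begin{lemma}\label{lem:far}
For large $R$ there is an event $\cO$, determined by $\cP$ and of probability at least $1-1/R$, on which the following hold for every forcing.
\begin{enumerate}[label=(\roman*)]
\item Every lineage produced by unforced points after time $1$ has $\Gamma\le28(R\vee\|e_0\|)^{1-2\eps}$.
\item Every descendant $g$ of an outer edge has $c(y;g)\ge R^{1-\eps/2}/2$ for all $y\in W$.
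\item During $(1,2]$, the inner edges evolve as if they were alone and received only the forced points.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the levels $D=2^jR$, $j\ge0$, up to the first that exceeds $\diam K_*$. Restrict $\cP$ to $B(0,D)$, divide space by $D$, and multiply time by $D^d$. By convexity the resulting pair is regular, with a constant depending only on $H$. Let $\cO$ be the event that $\cR_{D^d}$ holds for this process at every level. Lemma~\ref{lem:R} gives the bound on its probability.

In these units, every unforced insertion in $B(0,D)$ after time $1$ is cheap. Indeed, in the units of the view this means that at time $t$ it costs at most $D^{d\eps}t^{\eps-1/d}$. This follows from~\eqref{eq:crude} if $t\le4$, and from (R1) if $t>4$. By~\eqref{eq:Gamma}, a lineage as in (i) that stays in $B(0,D)$ has $\Gamma\le4D^{1-2\eps}$. Take the least such level. By~\eqref{eq:lineage} the lineage stays in $B(0,3\|e_0\|+\Gamma)$. So either $D=R$, or $D/2<3\|e_0\|+4D^{1-2\eps}$, which implies $D\le7\|e_0\|$. This proves~(i).

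Suppose that $g$ descends from an outer edge $e$ through unforced points only. By (T1), \eqref{eq:lineage} and (i), for $y\in W$,
\[ c(y;g)\ge\|e\|^{1-\eps/2}-2w-28\|e\|^{1-2\eps}\ge R^{1-\eps/2}/2 . \]
By~\eqref{eq:crude}, $g$ cannot receive a forced point. Induction gives (ii), and shows that all forced points go to descendants of inner edges. An unforced point $z$ arriving in $(1,2]$ has $|z|>10R$. For an edge $g\subset B(0,R)$ we have $c(z;g)\ge2|z|-4R>2|z|^\eps$, so $g$ cannot receive $z$. This gives~(iii).
\end{proof}

\subsection{Seeding, subdividing, and filling}

Our forcing will create one edge which has a small ball to itself, run a standard evolution in that ball, and then fill the surroundings with short edges. Put $\rho:=1/(20R)$.

\begin{lemma}\label{lem:seed}
There is $\sigma=\sigma(R)\in(0,\rho/20]$, and a unit vector $\omega$ depending on $T_1$, with the following property. Insert $y_+\in B(\rho\omega,\sigma)$ and then $y_-\in B(-\rho\omega,\sigma)$ among the inner edges. The result contains the edge $\{y_-,y_+\}$, and every other edge avoids $B(0,\sigma)$. Any further sequence of points of $B(0,\sigma)$ is inserted into descendants of $\{y_-,y_+\}$.
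\end{lemma}
\begin{proof}
By (T2) there are $\chi=\chi(R)\in(0,1)$ and a unit vector $\omega$ such that $|\langle\omega,a\rangle|\le(1-\chi)|a|$ for every endpoint $a$ of an inner edge. By (T3), $|a|\ge\rho$. So for $v=\pm\rho\omega$,
\[ c(0;\{v,a\})=\frac{2(|v||a|+\langle v,a\rangle)}{|v|+|a|+|v-a|}\ge\frac{\rho\chi}2=:10\sigma . \]
Suppose that $y_+$ goes into $\{a,b\}$. For $y_-$, the two children have cost at most $8\rho$, and the other edges at least $16\rho$, by (T3). So $\{a,b\}$ is replaced by $\{y_-,y_+\}$ and two edges that join $y_\pm$ to $a$ or $b$. By the Lipschitz property, every edge $e\ne\{y_-,y_+\}$ has $c(\cdot;e)\ge6\sigma$ on $B(0,\sigma)$. On the other hand, each further point of this ball is within $2\sigma$ of a current descendant of $\{y_-,y_+\}$, which offers cost at most~$4\sigma$.
\end{proof}

A \emph{procedure} inserts points one at a time, each uniform on a subset of $W$ determined by the past. It is \emph{bounded} in terms of given parameters if they determine an upper bound on the number of points and a positive lower bound on the volumes of these subsets.

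\begin{lemma}\label{lem:subdivide}
Let $r,\vartheta\in(0,1)$. For any configuration of at most $N$ edges in $B(0,R)$ there is a procedure, bounded in terms of $R,N,r,\vartheta$, after which no edge meets $W$ in a segment longer than $r$. Its total cost is at most $\vartheta$, and each point is inserted within $\vartheta$ of a current edge longer than~$r$.
\end{lemma}
\begin{proof}
Take $J$ large, $\theta=J^{-3/4}$, and $h\in(0,\min(r,\vartheta)]$ with $3Jh^2/r\le\vartheta$. Suppose that fewer than $J$ points have been inserted, and that some edge meets $W$ in a segment longer than $r$. Take a sub-segment of length $r$, and let $U$ be the set of points of $W$ within $h$ of its middle third. Then $\vol U\ge rh^{d-1}/C$, and points of $U$ cost at most $3h^2/r$. By Lemma~\ref{lem:geo}(iii), those that would create a child shorter than $\theta$ occupy volume at most
\[ C(N+J)\theta^{(d+1)/2}(h^2/r)^{(d-1)/2}. \]
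Since $\theta^{(d+1)/2}\le J^{-9/8}$, this is at most $\frac12\vol U$ once $J$ is large in terms of $N$ and $r$. Insert a uniform point from the rest of~$U$.

After $J$ such insertions there would be an antichain of $J$ edges of length at least $\theta$, as in the argument for~\eqref{eq:capacity}. By the triangle inequality, the total length of an antichain is at most that of the final configuration. So $J^{1/4}\le2RN+1$, which is false for large $J$. Hence the procedure stops earlier.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $r$ be small in terms of $R$. Take a configuration of at most $N$ edges in $B(0,R)$, such that every point of $B(0,\sigma)$ is within $r$ of a vertex, and every edge meeting $B(0,0.9\sigma)$ has length at most $r/2$. There is a procedure, bounded in terms of $R,N,r$, after which:
\begin{enumerate}[label=(\roman*)]
\item every point of $B(0,w/2)$ is within $3r$ of a vertex;
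\item every edge meeting $B(0,w/2)$ has length at most $r$;
\item the edges meeting $B(0,\sigma/2)$ are the same as at the start.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $r\to0$ with $R$ fixed. We alternate \emph{rounds}, which are applications of Lemma~\ref{lem:subdivide}, with \emph{extensions}. After a round, every edge meeting $B(0,3w/4)$ has length at most $r$. If (i) holds, stop. Otherwise, by connectedness, some $z\in B(0,w/2)$ is at distance exactly $3r$ from the vertices, and necessarily $|z|>\sigma$. The extension inserts a uniform point $x$ of $B(z,r)$.

This costs at most $8r$. By Lemma~\ref{lem:geo}(i), the receiving edge passes within $o(1)$ of $x$, so it has length at most $r$. That edge and its children therefore lie within $9r$ of $x$, and avoid $B(0,0.9\sigma)$. The extension points are $2r$-separated, so there are at most $C(w/r)^d$ extensions. Hence the whole procedure is bounded, and we may choose $\vartheta\le r/2$ so that all rounds together cost at most $r/2$.

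It remains to check that the rounds respect (iii). An edge longer than $r$ descends, through insertions made in rounds only, from an edge that was created by an extension or was present at the start with length above $r/2$. Both kinds avoid $B(0,0.9\sigma)$. By~\eqref{eq:lineage} and Lemma~\ref{lem:geo}(i), all edges longer than $r$ avoid $B(0,0.9\sigma-o(1))$. Hence so does every point inserted in a round. The edge receiving such a point is longer than $r$, or lies within $2r$ of the point. In both cases it avoids $B(0,0.9\sigma-o(1))$, and so do its children.
\end{proof}

\subsection{Coupling with a reference evolution}

\begin{proof}[Proof of Proposition~\ref{prop:regen}]
Take $R\ge2/\eta$ large enough for Lemma~\ref{lem:far} and the inequalities below. Let $s$ be large in terms of $R$ and $\eta$, and put $r:=(2s)^{\eps-1/d}/6$. Here $o(1)$ and `w.o.p.' refer to $s\to\infty$ with $R$ fixed.

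\emph{The reference evolution.} Let $y_\pm$ be independent and uniform on the balls in Lemma~\ref{lem:seed}. Let $(T'_\tau)_{\tau\ge0}$ start from the single edge $\{y_-,y_+\}$ and be driven by a unit-rate Poisson process on $B(0,\sigma)$. Define $\mu_t$ to be the law of $c(0;T'_{s+t-2})$. By rotation invariance, $\mu_t$ does not depend on $\omega$, and so does not depend on $T_1$. By Proposition~\ref{prop:short}, w.o.p.,
\begin{equation}\label{eq:ref}
\text{for all $\tau\ge s$, edges of $T'_\tau$ meeting $B(0,0.9\sigma)$ have length at most }\tau^{\eps/2-1/d}.
\end{equation}

\emph{The forcing.} Say that the start is \emph{good} if at most $s$ reference points arrive by time $s$, every point of $B(0,\sigma)$ is within $r$ of one of them, and all edges of $T'_s$ meeting $B(0,0.9\sigma)$ have length at most $r/2$. This holds w.o.p. For a good start, the forcing consists of $y_+$, $y_-$, the reference points up to time $s$, and then the procedure of Lemma~\ref{lem:fill}. That procedure is applied to the configuration which the inner edges alone have reached, and its hypotheses hold by Lemma~\ref{lem:seed}. If the start is not good, the forcing is empty. The length and density of the forcing are bounded in terms of $R$ and $s$, so~\eqref{eq:minor} gives the required mixture.

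\emph{The coupling.} After time $2$, index the true evolution by the clock $\tau=s+t-2$, and drive $T'$ by its points in $B(0,\sigma)$. Assume $\cO$, \eqref{eq:ref}, and a good start. Assume also $\cR_s$, in the new clock, for the Poisson processes on $B(0,\sigma)$ and on $B(0,w/2)$, the latter extended independently to clock times before $s$. All this has probability at least $1-\eta$ for large $s$. `Cheap' now refers to the process on $B(0,w/2)$.

At clock time $\tau\ge s$, the cost is at most $\tau^{\eps-1/d}$ throughout $B(0,w/2)$ in the true evolution, and throughout $B(0,\sigma)$ in the reference. For $\tau\le2s$ this follows from Lemma~\ref{lem:fill}(i), the good start, and the choice of $r$; afterwards it follows from (R1). By Lemmas~\ref{lem:far}, \ref{lem:seed} and~\ref{lem:fill}, the two evolutions have the same edges meeting $B(0,\sigma/2)$ at clock time $s$. Declare these shared. We check the hypotheses of Lemma~\ref{lem:spread} with $S=\R^d\setminus B(0,\sigma/3)$.

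Call an edge $e$ of the true evolution at clock time $s$ \emph{near} if $c(0;e)\le R^{1-3\eps/2}$. If $e$ is not near, all its descendants $g$ have $c(0;g)>3$. This is Lemma~\ref{lem:far}(ii) when $e$ descends from an outer edge. Otherwise $\|e\|\le R$, and it follows from Lemma~\ref{lem:far}(i) and~\eqref{eq:lineage}. Such descendants have $c(\cdot;g)>1$ on $B(0,\sigma)$, as required in~(b).

A near edge lies in $B(0,R)$, by Lemma~\ref{lem:far}(ii) and (iii). By Lemma~\ref{lem:geo}(i) it passes within $CR^{1-3\eps/4}<w/2$ of the origin. So it has length at most $r$, and lies in $B(0,w/8)$. Now an edge $g\subset B(0,w/5)$ cannot receive a point $z$ with $|z|>w/2$, since $c(z;g)\ge2|z|-4w/5$ exceeds~\eqref{eq:crude}. By induction along a lineage, using~\eqref{eq:lineage} and~\eqref{eq:Gamma}, all descendants of a near edge stay within $o(1)$ of it and receive only cheap insertions.

Initially shared edges are near. So edges shared at later times meet $B(0,0.9\sigma)$, and~\eqref{eq:ref} completes the verification of~(a). Finally, let $e$ be an initially private edge which is near or belongs to the reference. It avoids $B(0,\sigma/2)$ and has length at most $1$, so its lineages have $\Gamma=o(1)$ by~\eqref{eq:Gamma}. If a descendant $g$ has $c(y;g)\le s^{\eps-1/d}$, then $c(y;e)=o(1)$. Thus $\dist(y,e)=o(1)$ and $y\in S$, which gives~(b).

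Since $2\Delta(s)<\sigma/3$, Lemma~\ref{lem:spread} shows that the two evolutions have the same cost at the origin at all clock times $\tau\ge s$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first show that the mean cost converges, uniformly over a large class of initial configurations. Put $\kappa:=\eps_0/(10d)$.

\begin{proposition}\label{prop:mean}
There is a constant $b_d<\infty$ such that, for every regular pair $(K,f)$ with $\int f=1$,
\[ \lim_{t\to\infty}t^{1/d}\int_K\E\,c(x;T_t)\,f(x)\ud x=b_d\int_Kf^{1-1/d}, \]
uniformly over configurations $T_0$ in $K$ with at most $t^\kappa$ edges.
\end{proposition}
\begin{proof}
An \emph{instance} consists of a pair $(K,f)$, times $t_n\to\infty$, and initial configurations with at most $t_n^\kappa$ edges. For an independent $\xi$ with density $f$, put
\[ Z_n:=(t_nf(\xi))^{1/d}c(\xi;T_{t_n}),\qquad\Phi_n:=\E(Z_n\mid\xi). \]
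By~\eqref{eq:tail}, $\E(Z_n^2\mid\xi)\le C$. We claim that, for any two instances run independently,
\begin{equation}\label{eq:cauchy}
\E|\Phi_n-\Phi'_n|\to0 .
\end{equation}
Given this, fix one instance for which $\E\Phi'_n$ converges, and call the limit $b_d$. By Jensen's inequality, $\Phi_n\to b_d$ in $L^1$ for every instance. The quantity in the proposition is $\E(f(\xi)^{-1/d}\Phi_n)$, so the result follows.

By truncation, it suffices to prove~\eqref{eq:cauchy} with $Z_n,Z'_n$ replaced by $h(Z_n),h(Z'_n)$, where $0\le h\le1$. Let $\eta>0$. Choose $R$ so that, for both instances, Proposition~\ref{prop:regen} applies and the failure probability in Lemma~\ref{lem:tame} is at most $\eta$. Then choose $J$ with $(1-p_0^2)^{J/2}\le\eta$.

Condition on $\xi$ and $\xi'$. Replace $f$ by the constant $f(\xi)$ on the ball about $\xi$ of radius $10R(2^{-J}t_nf(\xi))^{-1/d}$, and do likewise in the second instance. Almost surely $\xi$ is an interior Lebesgue point of $f$. So for large $n$ the ball lies in $K$, and the law of the Poisson process up to time $t_n$ changes by $o(1)$ in total variation.

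Make $J$ successive trials, indexed by $j=J,J-1,\dots,1$. Trial $j$ occupies the times $(2^{-j}t_n,2^{1-j}t_n]$ in the first instance, and the corresponding times in the second. It is \emph{eligible} if both configurations at its start are $R$-tame, in the views from $(\xi,2^{-j}t_n)$ and $(\xi',2^{-j}t'_n)$. At an eligible trial, generate the points in each instance from the mixture in Proposition~\ref{prop:regen}, using independent coins. This is the splitting construction of Athreya \& Ney~\cite{an} and Nummelin~\cite{nummelin}, and it preserves the law of each evolution. The trial \emph{succeeds} if both coins select~$\nu$.

Condition on the first success being at trial $j$, and on the history before it. The laws of $2^{-j/d}Z_n$ and $2^{-j/d}Z'_n$ are then both within $\eta$ of $\mu_{2^j}$. So the conditional means of $h(Z_n)$ and $h(Z'_n)$ differ by at most~$2\eta$.

Averaged over $\xi$ and $\xi'$, the expected number of ineligible trials is at most $2\eta J+o(1)$, by Lemma~\ref{lem:tame}. Thus more than $J/2$ are ineligible with probability at most $4\eta+o(1)$. The probability that at least $J/2$ are eligible and none succeeds is at most $(1-p_0^2)^{J/2}\le\eta$. Hence
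\[ \limsup_{n\to\infty}\E\bigl|\E(h(Z_n)\mid\xi)-\E(h(Z'_n)\mid\xi')\bigr|\le7\eta, \]
which proves the claim.
\end{proof}

Now return to the tour. Start from the edge $\{X_1,X_1\}$, and let $X_2,X_3,\dots$ arrive at the jump times of an independent unit-rate Poisson process $(\Pi_t)$. The length of $T_t$ is $\cL_t:=L_{\Pi_t+1}$. Let $\cF_t$ denote the history up to time~$t$.

\begin{lemma}\label{lem:var}
With $m=t^{\kappa/2}$ and $t$ large, we have $\E\Var(\cL_t\mid\cF_m)\le Ct^{2-2/d-\kappa/20}$.
\end{lemma}
\begin{proof}
Let $D_{x,s}$ be the change in $\cL_t$ caused by adding the point $(x,s)$. The Poincar\'e inequality for Poisson processes~\cite[Thm.~18.7]{lp} gives
\[ \E\Var(\cL_t\mid\cF_m)\le\int_m^t\int_K\E(D_{x,s}^2)f(x)\ud x\ud s . \]
Take $\eps=\kappa/10$. By Lemma~\ref{lem:R} and Proposition~\ref{prop:short}, w.o.p.\ $\cR_m$ holds and all edges at times $u\ge m$ have length at most $G(u)$. The complementary event contributes negligibly, since $|D_{x,s}|\le C(\Pi_t+2)$.

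Compare the evolutions with and without $(x,s)$. At time $s$, declare all edges shared except the one that received $x$ and its children. By~\eqref{eq:lineage} and~\eqref{eq:Gamma}, Lemma~\ref{lem:spread} applies with $S=B(x,\Delta(s))$. So later points outside $B(x,3\Delta(s))$ have the same cost in both, and
\[ |D_{x,s}|\le s^{\eps-1/d}+\sum_{(y,u)\in\cP}u^{\eps-1/d}\,\mathbf 1\{|y-x|\le3\Delta(s),\ s<u\le t\}. \]
Since $\Delta(s)^d\le s^{-3/4}$, the Poisson sum has mean at most $Q:=Cs^{-3/4}t^{1+\eps-1/d}$. Every term is also at most $Q$, so the right-hand side has second moment at most $CQ^2$. Integrating gives the bound $Cm^{-1/2}t^{2+2\eps-2/d}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\beta_d:=b_d\,d/(d-1)$ and $m=t^{\kappa/2}$. We have
\[ \E(\cL_t\mid\cF_m)=\cL_m+\int_0^{t-m}\int_K\E\bigl(c(x;T_{m+u})\mid\cF_m\bigr)f(x)\ud x\ud u . \]
Almost surely, $T_m$ has at most $2m$ edges for all large $t$, and then $\cL_m=O(m)$. By the Markov property, Proposition~\ref{prop:mean} applies to the inner integral uniformly over $u\ge t^{2/3}$. By~\eqref{eq:tail}, smaller $u$ contribute $o(t^{1-1/d})$. Thus
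\[ t^{1/d-1}\,\E(\cL_t\mid\cF_m)\to\beta_d\int_Kf^{1-1/d},\quad\text{a.s.} \]
By Lemma~\ref{lem:var}, Chebyshev's inequality and the Borel--Cantelli lemma, $t^{1/d-1}\cL_t$ has the same a.s.\ limit along $t=\lambda^k$, for each $\lambda>1$. Since $\cL_t$ is non-decreasing, letting $\lambda\downarrow1$ gives convergence as $t\to\infty$. As $\Pi_t/t\to1$, this is the a.s.\ statement for $L_n$. Convergence in $L^q$ follows from Remark~\ref{rem:order}, and $\beta_d\ge\beta_d^*>0$ by Proposition~\ref{prop:bhh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The upper bound follows from Proposition~\ref{prop:short} and $\Pi_t/t\to1$. The lower bound follows from $M_n\ge L_n^*/n$ and Proposition~\ref{prop:bhh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Only $\beta_d>\beta_d^*$ remains, and we may take $f=1$ on the unit cube. Fix a large $R$, and consider a tame view as in Section~\ref{sec:regen}. With $\omega$ from Lemma~\ref{lem:seed}, choose a unit vector $\omega'\perp\omega$, and take $\lambda\in(0,\sigma/2)$ small in terms of $R$. Insert, in order,
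\[ y_+=\rho\omega,\quad y_-=-\rho\omega,\quad z_1=0,\quad z_2=\lambda(\omega/10+\omega'),\quad z_3=\lambda\omega . \]
By Lemma~\ref{lem:seed}, these form a path from $y_-$ to $y_+$. Up to $O(\lambda^2/\rho)$, the length of a path $y_-,z_i,\dots,z_j,y_+$ exceeds $2\rho$ by $\langle z_i-z_j,\omega\rangle$ plus the length of its part from $z_i$ to $z_j$. So the heuristic places $z_2$ after $z_1$. The three orders with $z_1$ before $z_2$ each have excess above $1.3\lambda$, whereas the order $z_2,z_1,z_3$ has excess below $1.2\lambda$.

These inequalities persist when the five points are uniform in small balls, of radius depending only on $R$, about the stated positions. Apply Lemma~\ref{lem:tame} at time $t/2$, then Lemma~\ref{lem:far}(iii) and~\eqref{eq:minor}. With $C$ now depending on $R$, the following has probability at least $1/C$ for a uniform $\xi$ and all large $t$. Within distance $(t/2)^{-1/d}$ of $\xi$, the tour $T_t$ contains a path that can be shortened by $t^{-1/d}/C$ by permuting its interior vertices.

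Among the locations with this property, take a maximal $3(t/2)^{-1/d}$-separated set. Its expected size is at least $t/C$, and the corresponding paths are disjoint. Hence $\E(\cL_t-L^*_{\Pi_t+1})\ge t^{1-1/d}/C$. Dividing by $t^{1-1/d}$ and letting $t\to\infty$, with uniform integrability from Remark~\ref{rem:order}, gives $\beta_d-\beta_d^*\ge1/C$.
\end{proof}

\end{document}
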